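# Observational equivalence of marginalized local independence graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Graphs for partially observed stochastic processes are usually compared through the independences they encode. The observed distribution satisfies further equality and inequality constraints, and it has been unknown which graphs can be told apart when all of these are used. We answer this question for nonparametric dynamical systems with feedback and arbitrary latent processes. Two graphs generate the same observed distributions if and only if they have the same maximal graph, which is computable in polynomial time. The pattern of confounding is always determined, and an equivalence class consists of a least element together with an arbitrary subset of an explicit set of directed edges.

Up to closure in total variation, the same classification holds for directed mixed graphs of counting processes with bounded intensities, provided that nodes with identical incoming neighbours are confounded. In both settings the distribution identifies the class on an open dense subset of each model, and the class of a directed mixed graph on $n$ nodes can be learned with $O(n^3)$ tests. The gain over local independence is large. Almost every directed mixed graph is Markov equivalent to the complete graph, yet almost every one is alone in its observational equivalence class.

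## 1. Introduction

A local independence graph has a node for each coordinate of a stochastic process, and its edges show which histories enter the dynamics of which coordinates [6]. When some coordinates are unobserved, the basic question is how much of the graph can be recovered from the others. Mogensen and Hansen [16] answered it for an observer who only checks local independences. They represented the observed system by a directed mixed graph (DMG) and proved that each Markov equivalence class has a greatest element. They set aside the constraints that are not independences, and they raised the problem of efficient learning.

Later work has stayed with independence. Mogensen [15] showed that deciding Markov equivalence of DMGs is coNP-complete and introduced coarser relations. Manten et al. [14] and Kempf et al. [13] used conditional independence of path segments, and the latter proved that the resulting classes have greatest elements. None of these results tells us whether two graphs in one class can be distinguished by data. That depends on whether they generate the same set of observed distributions, that is, on whether they are *observationally equivalent*.

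For acyclic graphs of random variables, characterizing observational equivalence is a well-known problem [8]. Ansanelli, Wolfe and Spekkens settled it for three observed variables and in part for four [1]. They also solved the corresponding problem when interventions are available [2]. Dai et al. [5] solved it for linear non-Gaussian models. We know of no general solution for a nonparametric model with latent variables.

In this paper we give such a solution for dynamical systems.

- We characterize observational equivalence for arbitrary directed graphs with latent nodes. Each class has a least and a greatest element and contains everything between them (Theorem 5.3).
- We show that the classification is the same for counting processes with bounded intensities, under one graphical condition (Theorem 5.4).
- We show that the class is generically identified by the distribution, and we give a consistent learning algorithm (Theorem 5.10).

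Time makes the problem tractable because a process can act more than once. It can first pass on a message and later disclose the randomness from which the message was made.

Several tools are borrowed. The reduction to independent latent sources follows Evans [8], and the hypergraphs with cycles are those of Forré and Mooij [11]. Our simulation argument extends the edge-adding rule of Henson, Lal and Pusey [12]. Finner's inequality [10] was applied to networks of independent sources by Renou et al. [18], and the link between perfect correlation and common ancestors is due to Steudel and Ay [19]. Our second inequality is related to the instrumental inequality [17] and its generalization in [7]. Parity constructions like ours appear in [9], and the topological view of faithfulness is taken from [3].

Section 2 introduces the processes and graphs, and Section 3 treats marginalization and the constraints it leaves. Section 4 compares models, and Section 5 contains the main results. Proofs are collected in the supplementary material, Sections A and B.

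## 2. Dynamical systems and graph theory

Let $\mathcal D$ be a directed graph (DG) on a finite set $V\,\dot\cup\,\Lambda$. The $n$ nodes in $V$ are observed and those in $\Lambda$ are latent. Cycles are allowed. As in [6], a process may always depend on its own past. Thus all graphs contain all loops, and $\alpha$ belongs to its own parent set $\mathrm{pa}(\alpha)$.

### 2.1. Dynamical systems

Time runs over $[0,1]$ and paths are right-continuous with left limits. Observed processes are real-valued, and latent ones may be vector-valued. Noise variables take values in standard Borel spaces, so each can be encoded by one real number.

**Definition 2.1 (System).** A *mechanism with delay* $\delta>0$ is a measurable map from a noise value and some input paths to an output path, with two properties. The output vanishes on $[0,\delta)$, and its restriction to $[0,t]$ depends on the inputs only through their restrictions to $[0,t-\delta]$. A *system* on $\mathcal D$ is given by independent noise variables $\varepsilon^\alpha$ and mechanisms $\Phi^\alpha$ with a common delay, through
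$$X^\alpha=\Phi^\alpha\big(\varepsilon^\alpha,X^{\mathrm{pa}(\alpha)\setminus\{\alpha\}}\big).$$
The *model* $\mathsf M(\mathcal D)$ is the set of distributions of $X^V$ over all systems and all delays.

Dependence on a process's own past is absorbed in $\Phi^\alpha$. The delay is unknown and may be arbitrarily small. The time series of [16, Section C], viewed as step processes, are examples of systems.

Let $W$ be any set of nodes and fix the paths outside $W$. The equations for $W$ then have a unique solution, since each round of iteration determines it on a further interval of length $\delta$. Every coordinate of this solution is a mechanism with delay $\delta$ in the noise of $W$ and the parents of $W$ outside $W$. We call this *solving for* $W$.

Distances between distributions are in total variation, $\sup_A|P(A)-P'(A)|$, and a bar denotes closure. If two models have the same closure, no test based on finitely many independent replicates can separate them. A test that has level $a$ on one model has power at most $a$ on the other.

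### 2.2. Counting processes

Systems may have simultaneous jumps. The classical setting of local independence excludes them, so we treat that setting separately.

**Definition 2.2.** Consider a counting process indexed by $V\cup\Lambda$ that has no common jumps. Suppose that the intensity of each coordinate $\alpha$ is a bounded predictable functional of the coordinates in $\mathrm{pa}(\alpha)$. We let $\mathsf C(\mathcal D)$ be the set of distributions of the observed coordinates of such processes.

These are the processes with bounded intensities whose local independence graph is a subgraph of $\mathcal D$.

### 2.3. Graph theory

**Definition 2.3 (mDG).** A *marginalized directed graph* (mDG) is a DG on $V$ together with a family of nonempty subsets of $V$, called *faces*. The family contains all singletons and is closed under taking nonempty subsets. The maximal faces are called *facets*.

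We write $\mathcal G\subseteq\mathcal H$ if $\mathcal H$ has all edges and faces of $\mathcal G$. Two nodes are **siblings**, $\alpha\leftrightarrow\beta$, if they lie in a common face. The set $\mathrm{sib}(\beta)$ of siblings contains $\beta$. The **incoming neighbours** of $\beta$ are
$$N(\beta)=\mathrm{pa}(\beta)\cup\mathrm{sib}(\beta).$$
Distinct nodes $\alpha,\beta$ are **twins** if $N(\alpha)=N(\beta)$. They are **unconfounded twins** if, in addition, they are not siblings. Unconfounded twins necessarily form a cycle $\alpha\to\beta\to\alpha$.

The directed edges and the sibling relation form the *underlying DMG* of an mDG. Conversely, we regard a DMG as the mDG whose faces are all sets of pairwise siblings.

For comparison with [16], recall that a nontrivial walk from $\alpha$ to $\beta$ in a DMG is **$\mu$-connecting** given $C$ if $\alpha\notin C$, its last edge has a head at $\beta$, no noncollider is in $C$, and every collider is an ancestor of $C$. Two DMGs are **Markov equivalent** if such walks exist for the same triples $(\alpha,\beta,C)$.

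## 3. Marginalization and constraints

### 3.1. Marginalization of DGs

Call a directed path in $\mathcal D$ *latent* if all its inner nodes are latent.

**Definition 3.1 (Projection).** The mDG $m(\mathcal D)$ has an edge $\alpha\to\beta$ if there is a latent path from $\alpha$ to $\beta$. Its faces are the singletons and the sets of observed nodes that can all be reached by latent paths from a single latent node.

Up to loops, the underlying DMG of $m(\mathcal D)$ is the latent projection of [16]. Every mDG is a projection, as one sees by adding a latent parent for each facet.

A *system on an mDG* $\mathcal G$ has independent *sources* $S_F$, one for each facet $F$, and satisfies
$$X^\alpha=\Phi^\alpha\big(S^\alpha,X^{\mathrm{pa}(\alpha)\setminus\{\alpha\}}\big),\qquad S^\alpha=(S_F)_{F\ni\alpha},$$
for mechanisms with a common delay. Let $\mathsf M(\mathcal G)$ be the resulting model. Any further independent random variable can be shared among the nodes of a face by including it in a source. This covers private noise as well.

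**Proposition 3.2.** For every DG, $\mathsf M(\mathcal D)=\mathsf M(m(\mathcal D))$.

For a DMG $\mathcal G$, the model $\mathsf M(\mathcal G)$ is therefore the union of $\mathsf M(\mathcal D)$ over all $\mathcal D$ whose latent projection is a subgraph of $\mathcal G$. We define $\mathsf C(\mathcal G)$ as the union of $\mathsf C(\mathcal D)$ over the same graphs. It has a convenient discrete approximation.

**Definition 3.3 (Slotted system).** Partition $(0,1]$ into finitely many intervals with rational endpoints, called *slots*. In a *slotted system* on $\mathcal G$ there are no events in the first slot. In each later slot, the number of $\alpha$-events is a measurable function of $S^\alpha$ and of the counts of $\mathrm{pa}(\alpha)$ in earlier slots. Given all counts, the event times are independent and uniform in their slots.

**Proposition 3.4.** For a DMG $\mathcal G$, the distributions of slotted systems on $\mathcal G$ form a dense subset of $\overline{\mathsf C}(\mathcal G)$.

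### 3.2. Two families of inequalities

The first family limits how well nodes without a common source can act in concert.

**Proposition 3.5.** Let $K$ be a set of $k\ge2$ nodes that is not a face of $\mathcal H$. Let $(b_x)_{x\in J}$ be finitely many deterministic paths of $X^V$ on $[0,t]$ that all equal the same path $b$ on $[0,t)$. Assume that for each $\alpha\in K$ the values $b_x^\alpha(t)$, $x\in J$, are distinct. For $\alpha\in K$ choose $s_\alpha\le t$ and put
$$\pi_\alpha=1-P\Big(X^\gamma=b^\gamma\text{ on }[0,s_\alpha)\text{ for all }\gamma\in\mathrm{pa}_{\mathcal H}(\alpha)\setminus\{\alpha\},\ \ X^\alpha(s_\alpha)\notin\{b^\alpha_x(s_\alpha):x\in J\}\Big).$$
Then every $P\in\overline{\mathsf M}(\mathcal H)$ satisfies
$$\sum_{x\in J}P\big(X^V=b_x\text{ on }[0,t]\big)^{1-1/k}\le\prod_{\alpha\in K}\pi_\alpha^{1/k}.\tag{3.1}$$

The second family says that a node whose parents have had no events acts on its sources alone. To state it, fix disjoint successive intervals $I_1,\dots,I_r$ with rational endpoints, called *windows*. Assign an *owner* $o_j\in V$ to each window, and let $n_j$ be the number of $o_j$-events in $I_j$. Put $\zeta=o_r$ and $Z=\{n_r>0\}$.

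**Proposition 3.6.** Let $\mathcal H$ be a DMG and let $Q\subseteq\{1,\dots,r-1\}$ satisfy:

- (a) $o_j\notin\mathrm{sib}_{\mathcal H}(\zeta)$ for $j\in Q$;
- (b) if $j\in Q$, $i<j$ and $o_i\in\mathrm{pa}_{\mathcal H}(o_j)$, then $i\in Q$.

Let $E_0$ and $E_1$ each be an event that prescribes the values of $(n_j)_{j\in Q}$. Call an outcome *exceptional* if either of the following holds:

- by the end of $I_r$ there is an observed event that is not counted by any $n_j$;
- $E_0\cup E_1$ occurs, and $n_j>0$ for some $j<r$ with $o_j\in\mathrm{pa}_{\mathcal H}(\zeta)$.

Then every $P\in\overline{\mathsf C}(\mathcal H)$ satisfies
$$\big|P(E_1\cap Z)P(E_0)-P(E_0\cap Z)P(E_1)\big|\le4P(\text{exceptional}).\tag{3.2}$$

In (3.1) we only use rational times and integer-valued step paths with rational jump times. Each family then has countably many members, and each member is a closed condition on finitely many probabilities. We say that $P$ **refutes** $\mathcal H$ if it violates one of these inequalities, using (3.1) for general systems and (3.2) for counting processes. Refutation is an open condition, and it places $P$ outside the closed model of $\mathcal H$.

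## 4. Inclusion of models

A node does not need to observe a process that it can recompute. To recompute the process, it needs the sources and the inputs of that process.

**Definition 4.1.** A node $\alpha$ is *opaque* to $\beta$ if some facet contains $\alpha$ but not $\beta$. Let $O(\beta)$ be the set of such nodes. A *channel into* $\beta$ is a directed path
$$\gamma_0\to\cdots\to\gamma_l\to\beta,\qquad l\ge0,\quad\gamma_0\in O(\beta).$$
Let $\mathcal G$ and $\mathcal H$ have the same faces. We say that $\mathcal H$ *covers* $\mathcal G$ if, for every $\beta$, every channel into $\beta$ in $\mathcal G$ has some $\gamma_i\in\mathrm{pa}_{\mathcal H}(\beta)$.

In a DMG, $\alpha\in O(\beta)$ if and only if $\mathrm{sib}(\alpha)\not\subseteq\mathrm{sib}(\beta)$. In any mDG,
$$\alpha\notin O(\beta)\ \Longrightarrow\ O(\beta)\subseteq O(\alpha),\tag{4.1}$$
because a facet that omits $\beta$ then also omits $\alpha$.

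**Lemma 4.2.** If $\mathcal H$ covers $\mathcal G$, then $\mathsf M(\mathcal G)\subseteq\mathsf M(\mathcal H)$. If the graphs are DMGs, then also $\overline{\mathsf C}(\mathcal G)\subseteq\overline{\mathsf C}(\mathcal H)$.

The next two lemmas show that there is no other way to dispense with an edge.

**Lemma 4.3.** Assume one of the following:

- (M1) some face of $\mathcal G$ is not a face of $\mathcal H$;
- (M2) $\mathcal G$ and $\mathcal H$ have the same faces, and $\mathcal H$ does not cover $\mathcal G$.

Then the distributions that refute $\mathcal H$ are dense in $\overline{\mathsf M}(\mathcal G)$. They include a finite-state time series.

**Lemma 4.4.** Let $\mathcal G$ and $\mathcal H$ be DMGs, and assume one of the following:

- (C1) $N_{\mathcal G}(\beta)\not\subseteq N_{\mathcal H}(\beta)$ for some $\beta$;
- (C2) $N_{\mathcal G}=N_{\mathcal H}$, and two nodes that are not twins are siblings in $\mathcal G$ but not in $\mathcal H$;
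- (C3) $N_{\mathcal G}=N_{\mathcal H}$, the graphs have the same siblings and no unconfounded twins, and $\mathcal H$ does not cover $\mathcal G$.

Then the distributions that refute $\mathcal H$ are dense in $\overline{\mathsf C}(\mathcal G)$. One of them has distance at least $1/448$ from $\overline{\mathsf C}(\mathcal H)$.

**Example 4.5.** Consider the DMG with edges $\gamma\to\alpha$ and $\alpha\leftrightarrow\beta$, and add $\alpha\to\beta$, $\gamma\to\beta$, or both. The three results are Markov equivalent. Here $\gamma$ is opaque to $\beta$ and $\alpha$ is not. If $\gamma\to\beta$ is present, then $\beta$ can recompute $\alpha$, so the edge $\alpha\to\beta$ makes no difference. If $\gamma\to\beta$ is absent, that channel is not covered, and the model is strictly smaller.

## 5. Observational equivalence

### 5.1. An equivalent supergraph

**Definition 5.1.** Let $U(\beta)$ be the set of nodes that can be reached from $O(\beta)$ by a directed path, possibly trivial, that has no node in $\mathrm{pa}(\beta)$. The *maximal graph* $\mathcal G^+$ has the faces of $\mathcal G$ and the parent sets
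$$\mathrm{pa}^+(\beta)=V\setminus U(\beta).$$
An edge $\alpha\to\beta$ of $\mathcal G^+$ with $\alpha\neq\beta$ is *dashed* if
$$\alpha\notin O(\beta)\quad\text{and}\quad\mathrm{pa}^+(\alpha)\subseteq\mathrm{pa}^+(\beta).$$
The *minimal graph* $\mathcal G^-$ is obtained from $\mathcal G^+$ by removing all dashed edges.

Clearly $\mathcal G\subseteq\mathcal G^+$. Each $U(\beta)$ is found by one graph search. Thus $\mathcal G^+$ and $\mathcal G^-$ can be computed in time polynomial in the size of $\mathcal D$, and in time $O(n^3)$ from a DMG.

**Lemma 5.2.** Let $\mathcal G$ and $\mathcal H$ have the same faces.

- (a) $\mathcal G$ covers $\mathcal G^+$.
- (b) $\mathcal G^-$ covers $\mathcal G^+$.
- (c) If $\mathcal H\subseteq\mathcal G^+$ covers $\mathcal G^+$, then $\mathcal G^-\subseteq\mathcal H$.
- (d) If $\mathcal G$ and $\mathcal H$ cover each other, then $\mathcal G^+=\mathcal H^+$.

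**Theorem 5.3.** For mDGs $\mathcal G$ and $\mathcal H$ on $V$, the following are equivalent:

- (i) $\mathsf M(\mathcal G)=\mathsf M(\mathcal H)$;
- (ii) $\overline{\mathsf M}(\mathcal G)=\overline{\mathsf M}(\mathcal H)$;
- (iii) $\mathcal G^+=\mathcal H^+$;
- (iv) $\mathcal G^-\subseteq\mathcal H\subseteq\mathcal G^+$.

With Proposition 3.2, this decides in polynomial time whether two DGs with latent nodes generate the same observed distributions. All faces are determined by the model. A class with $d$ dashed edges has exactly $2^d$ members, since these edges can be removed independently of each other. In contrast, a Markov equivalence class need not have a least element [16].

### 5.2. Counting processes

**Theorem 5.4.** Let $\mathcal G$ and $\mathcal H$ be DMGs without unconfounded twins. Then
$$\overline{\mathsf C}(\mathcal G)=\overline{\mathsf C}(\mathcal H)\iff\mathcal G^+=\mathcal H^+.$$
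If the closed models differ, one of them contains a distribution at distance at least $1/448$ from the other, whatever the number of nodes.

For arbitrary DMGs, $\overline{\mathsf C}(\mathcal G)$ determines all sets $N(\beta)$ and all bidirected edges between nodes that are not twins. In particular, if $\mathcal G$ has no twins, its class among all DMGs is the interval from $\mathcal G^-$ to $\mathcal G^+$.

The condition on twins holds whenever every directed cycle of length two is confounded. It cannot be dropped.

**Example 5.5.** On two nodes, compare $\alpha\leftrightarrow\beta$ with the cycle $\alpha\to\beta\to\alpha$. They have different faces, so their models $\mathsf M$ differ. Their closed counting process models agree. Indeed, a common source can hold all counts of any slotted system. Conversely, the observed coordinates of a process as in Definition 2.2 have bounded intensities in their own filtration, and the cycle allows any such intensities.

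### 5.3. Comparison with Markov equivalence

**Proposition 5.6.** If $\mathcal G^+=\mathcal H^+$, then the underlying DMGs of $\mathcal G$ and $\mathcal H$ are Markov equivalent.

The converse fails for most graphs.

**Corollary 5.7.** Draw a DMG $\mathcal G$ uniformly among those on $n$ nodes with all loops. With probability tending to one, $\mathcal G$ is Markov equivalent to the complete DMG, while no other DMG has the same model $\overline{\mathsf M}$ or the same model $\overline{\mathsf C}$.

**Example 5.8 (Gateway drugs).** The running example of [16] has processes for alcohol ($A$), tobacco ($T$), marijuana ($M$), hard drugs ($H$), the price of tobacco ($I$) and life events. When life events are latent, the projection has $A\leftrightarrow H$ and
$$I,A,M\to T,\qquad A,T\to M,\qquad M,H\to A,\qquad M,A\to H.$$
The edge $M\to H$ is the one at issue in the gateway hypothesis. It is dashed in the Markov equivalence class [16, Example 5.13], so local independence cannot establish it.

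Here $\mathcal G^+=\mathcal G$, and only $A\to H$ and $H\to A$ are dashed. Thus $M\to H$ is present in every observationally equivalent graph. The same is true for counting processes by Theorem 5.4, since $M\in N(H)$ and the two nodes are neither twins nor siblings.

### 5.4. Learning the maximal graph

A single distribution may belong to several models, so learning requires a form of faithfulness. For counting processes, we assume in this subsection that $\mathcal G$ is a DMG without unconfounded twins.

**Definition 5.9.** A distribution in $\overline{\mathsf M}(\mathcal G)$ is *faithful* if it refutes every $\mathcal H$ that satisfies (M1) or (M2). A distribution in $\overline{\mathsf C}(\mathcal G)$ is *faithful* if it refutes every DMG $\mathcal H$ that satisfies (C1), (C2) or (C3).

The following algorithm uses only queries of the form "does $P$ refute $\mathcal H$?"

**Algorithm 1.**

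*Step 1, general systems.* Declare a set $K$ with $|K|\ge2$ to be a face if $P$ refutes the mDG that has all directed edges and all faces not containing $K$. Only test sets obtained by adding a node to a known face. If $\mathcal G$ is known to be a DMG, only test pairs.

*Step 1, counting processes.* Put $\beta\in N(\beta)$. For $\alpha\ne\beta$, put $\alpha\in N(\beta)$ if $P$ refutes the complete DMG with $\alpha\to\beta$ and $\alpha\leftrightarrow\beta$ removed. Call two nodes *mutual* if each is an incoming neighbour of the other. Declare twins to be siblings. Declare any other mutual pair to be siblings if $P$ refutes the DMG with parent sets $N(\cdot)$ in which all mutual pairs except this one are siblings.

*Step 2.* For $\beta\notin R\subseteq V$, let $\mathcal H(R,\beta)$ have the faces found in Step 1 and all directed edges except those from $R$ into $\beta$. For counting processes, also remove every edge $\alpha'\to\beta'$ with $\alpha'\notin N(\beta')$. Say that $R$ *reaches* $\beta$ if $P$ refutes $\mathcal H(R,\beta)$. For each $\beta$:

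1. Let $W$ be the set of $\alpha\in O(\beta)$ such that $\{\alpha\}$ does not reach $\beta$.
2. While there is an $\alpha\notin W\cup O(\beta)\cup\{\beta\}$ such that $W$ reaches $\alpha$ but $W\cup\{\alpha\}$ does not reach $\beta$, add it to $W$.
3. Return $V\setminus W$ as the parent set of $\beta$.

**Theorem 5.10.** The following hold both for general systems and for counting processes.

- (a) The faithful distributions form an open dense subset of the closed model of $\mathcal G$.
- (b) If $P$ is faithful, Algorithm 1 returns $\mathcal G^+$. It uses $O(n^3)$ queries for a DMG, and $O(n^3+nf)$ queries for an mDG with $f$ faces.
- (c) The queries can be replaced by tests based on $m$ independent replicates so that, for every faithful $P$, almost surely the output is $\mathcal G^+$ for all large $m$.

In particular, no distribution is faithful to two inequivalent graphs.

## 6. Discussion and conclusion

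We have determined which graphs of partially observed dynamical systems generate the same distributions. Confounding is always determined by the model. A directed edge $\alpha\to\beta$ is undetermined exactly when $\beta$ can recompute $\alpha$ without it. No data can establish such an edge, since every distribution in the model can also be generated without it.

The results have limits. We observe independent replicates from their starting time and impose neither stationarity nor a parametric form. Restricted families, such as stationary processes or diffusions, may have different equivalence classes. Theorem 5.3 uses simultaneous jumps. Theorem 5.4 avoids them, but it concerns DMGs rather than general mDGs, and the classification of counting process models with unconfounded twins remains open.

Faithfulness is generic in a topological sense, and a faithful distribution may violate an inequality only slightly. Theorem 5.10 therefore gives no rate of convergence. Its queries also concern whole families of inequalities, so the bound $O(n^3)$ does not contradict the hardness results in [15]. Finding tests of these inequalities with good power is the natural next step.

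---

# Supplementary material

## A. Approximation of counting processes

We use the standard construction of a counting process by thinning a Poisson random measure [4]. Suppose that two processes with intensity functionals $\lambda$ and $\lambda'$ are built from the same measure. Until they first differ, discrepancies occur at rate $\sum_\alpha|\lambda^\alpha-\lambda'^\alpha|$. If $P$ is the distribution of the first process, the distance between the two distributions is therefore at most
$$E_P\int_0^1\sum_\alpha|\lambda^\alpha_t-\lambda'^\alpha_t|\,dt.\tag{A.1}$$

**Proof of Proposition 3.4.** Let $P$ be the distribution of a full process as in Definition 2.2, on a DG whose latent projection is a subgraph of $\mathcal G$. Let $P_0$ be the distribution of independent unit Poisson processes. As the intensities are bounded, $dP/dP_0$ is bounded by a constant times an exponential function of the total number of events. Hence it belongs to $L^2(P_0)$.

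Use the dyadic slots of length $2^{-k}$. For a node $\alpha$, let $\mathcal P_k$ be the $\sigma$-algebra generated by the sets $I\times A$, where $I$ is a slot and $A$ is determined by the counts of $\mathrm{pa}(\alpha)$ in earlier slots. These $\sigma$-algebras increase to the predictable $\sigma$-algebra of $\mathrm{pa}(\alpha)$ on $(0,1]$.

Let $\lambda_k^\alpha$ be the conditional expectation of $\lambda^\alpha$ given $\mathcal P_k$ under $dt\otimes P_0$, changed to zero in the first slot. By martingale convergence, $\lambda^\alpha_k\to\lambda^\alpha$ in $L^2(dt\otimes P_0)$. By (A.1) and the Cauchy–Schwarz inequality, the processes with intensities $\lambda_k$ converge to $P$.

Under $\lambda_k$, the counts in a slot are independent Poisson variables given the earlier counts, and the event times are uniform given all counts. Write each count as a function of its node's noise and of the earlier counts of its parents. Then substitute the latent counts recursively. An observed count becomes a function of noise variables and of earlier counts of its parents in $\mathcal G$. The noise of a latent node enters only at the nodes it reaches by latent paths, and these form a face of $\mathcal G$. The observed process is thus a slotted system on $\mathcal G$.

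Conversely, take a slotted system on $\mathcal G$. Form the DG that has the directed edges of $\mathcal G$ and one latent parent for each facet. Give each latent node intensity $c$ in the first slot and zero afterwards. With probability tending to one as $c\to\infty$, all latent nodes have an event. Given this, their first event times are independent and continuously distributed, so they can be transformed into the sources. Use arbitrary default values otherwise.

At the start of each later slot $(s,t]$, an observed node can compute its count. At time $u$, give it the intensity
$$\min\{c,\ (\text{number of events still due in the slot})/(t-u)\}.$$
Without the truncation at $c$, this yields the required number of independent uniform event times. The untruncated intensity is almost surely bounded along the path, because the last event in a slot occurs strictly before its end. Hence the truncation has an effect with probability tending to zero. The slotted distribution therefore lies in $\overline{\mathsf C}(\mathcal G)$. ∎

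## B. Proofs

**Proof of Proposition 3.2.** Put $\mathcal G=m(\mathcal D)$ and take a system on $\mathcal D$. For $\beta\in V$, solve for the set consisting of $\beta$ and the latent nodes with a latent path to $\beta$. This expresses $X^\beta$ as a mechanism in the noise of that set and the paths of $\mathrm{pa}_{\mathcal G}(\beta)\setminus\{\beta\}$. The observed nodes that use a given noise variable lie in a face. Assign the variable to a facet containing that face, and let each source be the tuple of variables assigned to its facet. By uniqueness of solutions, the resulting system on $\mathcal G$ has solution $X^V$.

Conversely, take a system on $\mathcal G$ with delay $\delta$, and put $h=\delta/(|\Lambda|+1)$. The source of a singleton facet becomes the noise of its node. For any other facet $F$, choose a latent node that reaches all of $F$ by latent paths. Let it have noise $S_F$ and display this value from time $h$ onwards.

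Choose latent paths from this node to each member of $F$, and a latent path for each edge of $\mathcal G$ that is not a loop. Each inner node of a chosen path copies its predecessor with lag $h$, using a separate coordinate for each path. A path has at most $|\Lambda|$ latent nodes. So for $t\geq\delta$, the inputs of $\beta$ on $[0,t-h]$ contain $S^\beta$ and the paths of its $\mathcal G$-parents on $[0,t-\delta]$. Node $\beta$ can then apply its original mechanism. This is a system on $\mathcal D$ with delay $h$ and the same observed process. ∎

**Proof of Proposition 3.5.** We use the following case of Finner's inequality [10]. If the events $A_1,\dots,A_k$ are determined by subsets of a finite family of independent variables, and each variable belongs to at most $k-1$ of the subsets, then
$$P(A_1\cap\dots\cap A_k)^{k-1}\le\prod_iP(A_i).$$

By continuity it suffices to consider a system on $\mathcal H$. Let $Y^\alpha$ be the output of $\Phi^\alpha$ when its inputs follow $b$. Because of the delay, $Y^\alpha$ is well defined on $[0,t]$, and it is a function of $S^\alpha$. Put
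$$A_\alpha(x)=\{Y^\alpha=b_x^\alpha\text{ on }[0,t]\}.$$
If $X^V=b_x$ on $[0,t]$, then $A_\alpha(x)$ occurs for all $\alpha\in K$. No facet contains $K$, so Finner's inequality gives
$$P(X^V=b_x\text{ on }[0,t])^{1-1/k}\le\prod_{\alpha\in K}P(A_\alpha(x))^{1/k}.$$

For fixed $\alpha$, the events $A_\alpha(x)$ are disjoint. On the event in the definition of $\pi_\alpha$ we have $Y^\alpha(s_\alpha)=X^\alpha(s_\alpha)$, so none of them occurs. Hence $\sum_xP(A_\alpha(x))\le\pi_\alpha$. Summing over $x$ and applying Hölder's inequality gives (3.1). ∎

**Proof of Proposition 3.6.** By Proposition 3.4 it suffices to consider a slotted system. It remains a slotted system if the partition is refined, since each node can spread its count over the smaller slots using private noise. We may therefore assume that each window is a union of slots.

Run the recursion for the counts, but overwrite every count by zero except those of $o_j$ in $I_j$ for $j\in Q$. Let $E_i'$ be the event $E_i$ evaluated in this run. It is determined by the sources of the owners $o_j$, $j\in Q$. By (b) and induction over slots, this run agrees with the actual process in the windows of $Q$ whenever the outcome is not exceptional.

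Next run the recursion with every count overwritten by zero except those of $\zeta$ in $I_r$. Let $B$ be the event that this run produces a $\zeta$-event. It is determined by $S^\zeta$, so by (a) it is independent of $E_i'$.

On outcomes that are not exceptional, $E_i$ coincides with $E_i'$ and $E_i\cap Z$ coincides with $E_i'\cap B$. With $\eta=P(\text{exceptional})$, this gives
$$|P(E_i\cap Z)-P(E_i)P(B)|\le2\eta,\qquad i=0,1.$$
Eliminating $P(B)$ gives (3.2). ∎

**Proof of Lemma 4.2.** Take a system on $\mathcal G$ and fix $\beta$. Let $W$ be the set of nodes that have a directed path to $\beta$ in $\mathcal G$ on which no node other than $\beta$ lies in $\mathrm{pa}_{\mathcal H}(\beta)$. This includes $\beta$ itself.

Since $\mathcal H$ covers $\mathcal G$, no node of $W$ is opaque to $\beta$. Thus every facet that meets $W$ contains $\beta$. Moreover, every $\mathcal G$-parent of a node in $W$ lies in $W\cup\mathrm{pa}_{\mathcal H}(\beta)$. Solving for $W$ therefore expresses $X^\beta$ as a mechanism in $S^\beta$ and the paths of $\mathrm{pa}_{\mathcal H}(\beta)\setminus\{\beta\}$.

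Doing this for each $\beta$ gives a system on $\mathcal H$, and by uniqueness it has the same solution. The same argument applies to the recursion for the counts of a slotted system. Proposition 3.4 then gives the second claim. ∎

**Proof of Lemma 4.3.** Take any system on $\mathcal G$, with delay $\delta$, and let $0<\epsilon<1$. The system vanishes on $[0,\delta)$. We add activity in this interval and let the original mechanisms treat their inputs as zero there.

The activity takes place in rounds at rational times $0<t_0<t_1<\dots<\delta$. A node *sends* an integer by taking that value on a short rational interval starting at the time of the round. The result is a system on $\mathcal G$ with a smaller delay. Its distance from the original is at most the probability that anything is sent.

*Case (M1).* Let $K$ be a face of $\mathcal G$ but not of $\mathcal H$, and put $k=|K|$. The nodes of $K$ toss a common coin, and with probability $\epsilon$ they all send 1 at time $t_0$. Apply (3.1) with $t=s_\alpha=t_0$ and the single path on which they do so. It reads $\epsilon^{1-1/k}\le\epsilon$, which is false. The distance from the original system is at most $\epsilon$.

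*Case (M2).* Let $\gamma_0\to\dots\to\gamma_l\to\beta$ be a channel in $\mathcal G$ with no $\gamma_i$ in $\mathrm{pa}_{\mathcal H}(\beta)$. Since $\gamma_0\in O(\beta)$, there is a face $F\ni\gamma_0$ such that $K=F\cup\{\beta\}$ is not a face. Choose $F$ minimal, and put $k=|K|\ge2$ and $K'=K\setminus\{\gamma_0\}$. By minimality, $K\setminus\{\alpha\}$ is a face for every $\alpha\in K'$.

Let $q$ be a positive integer. Take independent uniform variables $\xi_\alpha\in\mathbb Z/q\mathbb Z$ for $\alpha\in K'$, where $\xi_\alpha$ is shared by $K\setminus\{\alpha\}$. Node $\gamma_0$ knows all of them. Let $\sigma\in\{0,\dots,q-1\}$ be their sum modulo $q$, and put
$$J=\Big\{x\in(\mathbb Z/q\mathbb Z)^{K'}:\sum_\alpha x_\alpha=0\Big\},\qquad|J|=q^{k-2}.$$
Each $\alpha\in K'$ forms the unique $x(\alpha)\in J$ that agrees with $\xi$ outside coordinate $\alpha$. Node $\gamma_0$ uses $x(\gamma_0)=x(\beta)$. If $\sigma=0$, all these vectors equal $\xi$. Fix an injection $\iota$ from $J$ into the positive integers. The rounds are as follows.

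- At $t_0$, node $\gamma_0$ sends $\sigma+1$ with probability $\epsilon$, using a private coin.
- At $t_1,\dots,t_{l+1}$, the nodes $\gamma_1,\dots,\gamma_l,\beta$ in turn repeat what was sent in the previous round.
- At $t=t_{l+2}$, each $\alpha\in K$ sends $\iota(x(\alpha))$ with probability $\epsilon$, using a private coin.

The distance from the original system is at most $(k+1)\epsilon$.

For $x\in J$, let $b_x$ be the path on which 1 is sent in each of the first $l+2$ rounds and all nodes of $K$ send $\iota(x)$ in the last. It has probability $\epsilon^{k+1}q^{1-k}$.

Taking $s_{\gamma_0}=t_0$ gives $\pi_{\gamma_0}=\epsilon/q$. Take $s_\beta=t_{l+1}$. No $\mathcal H$-parent of $\beta$ sends anything before that time, either in the system or on the path $b$. Hence $\pi_\beta=\epsilon/q$ as well. The other $\pi_\alpha$ are at most one, so (3.1) would imply
$$q^{k-2}\big(\epsilon^{k+1}q^{1-k}\big)^{1-1/k}\le(\epsilon/q)^{2/k}.$$
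Raising both sides to the power $k$ gives $q\,\epsilon^{k^2-3}\le1$. This is false for large $q$.

As $\epsilon$ is arbitrary, density follows in both cases. Starting from the zero system gives a finite-state time series. ∎

**Proof of Lemma 4.4.** Take any slotted system on $\mathcal G$. Subdivide its first slot into an empty slot followed by windows, and let the original count functions ignore the windows. The owner of a window *sends* the bit 1 by having one event there, and the bit 0 by having none.

Let $\rho,\xi,\xi'$ be independent bits, each equal to 1 with probability $\epsilon\in(0,1)$, and let $\oplus$ denote addition modulo 2. In each construction the first window is owned by a node $\gamma$, which sends $\rho$. A given node that has $\gamma$ as an incoming neighbour in $\mathcal G$ can use $\rho$ afterwards. Either it observes $\gamma$, or we place $\rho$ in a source that the two nodes share. Nothing is sent if all three bits are zero, so the distance from the original system is at most $3\epsilon$.

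We will choose the remaining windows and $Q,E_0,E_1$ so that Proposition 3.6 applies to $\mathcal H$ and
$$P(\text{exceptional})=0,\qquad P(E_0\cap Z)=0,\qquad P(E_1\cap Z)=P(E_1),\qquad P(E_0),P(E_1)>0.\tag{B.1}$$
This violates (3.2).

*Case (C1).* Let $\gamma\in N_{\mathcal G}(\beta)\setminus N_{\mathcal H}(\beta)$. In the second and last window, $\beta$ sends $\rho$. Take $Q=\{1\}$ and $E_i=\{n_1=i\}$. Since $\gamma$ is neither a sibling nor a parent of $\beta$ in $\mathcal H$, conditions (a), (b) and (B.1) hold.

*Case (C2).* Let $\alpha,\beta$ be the two nodes, labelled so that there is a $\gamma\in N(\alpha)\setminus N(\beta)$. Let them share $\xi$. In the second window $\alpha$ sends $\rho\oplus\xi$, and in the third $\beta$ sends $\xi$. Take $Q=\{1,2\}$ and $E_i=\{n_1=i,\ n_2=0\}$. Neither $\gamma$ nor $\alpha$ is a sibling of $\beta$ in $\mathcal H$, which gives (a), and (b) is immediate. On $E_i$ we have $\xi=i$, and before the last window only $\gamma\notin\mathrm{pa}_{\mathcal H}(\beta)$ can have an event. This gives (B.1).

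*Case (C3).* Let $\gamma_0\to\dots\to\gamma_l\to\beta$ be a channel in $\mathcal G$ with no $\gamma_j$ in $\mathrm{pa}_{\mathcal H}(\beta)$. Choose $\phi\in\mathrm{sib}(\gamma_0)\setminus\mathrm{sib}(\beta)$, taking $\phi=\gamma_0$ if $\gamma_0\notin\mathrm{sib}(\beta)$. Let $\phi$ and $\gamma_0$ share $\xi$. As there are no unconfounded twins, $N(\phi)\ne N(\beta)$.

Suppose first that there is a $\gamma\in N(\phi)\setminus N(\beta)$. Use successive windows with the following owners and bits:
$$\gamma:\rho,\qquad\phi:\rho\oplus\xi,\qquad\gamma_0:\xi,\qquad\gamma_1:\xi,\quad\dots,\quad\gamma_l:\xi,\qquad\beta:\xi.$$
The nodes after $\gamma_0$ copy the preceding window. Take $Q=\{1,2\}$ and $E_i=\{n_1=i,\ n_2=0\}$. Neither $\gamma$ nor $\phi$ is a sibling of $\beta$, which gives (a), and (b) is immediate. On $E_i$ we have $\xi=i$, and before the last window only $\gamma$ and the $\gamma_j$ can have events. None of them is an $\mathcal H$-parent of $\beta$, so (B.1) holds.

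Otherwise $N(\phi)\subsetneq N(\beta)$, and we choose $\gamma\in N(\beta)\setminus N(\phi)$. Now $\phi\in N(\beta)\setminus\mathrm{sib}(\beta)$, so $\phi\in\mathrm{pa}_{\mathcal H}(\beta)$ and hence $\phi\neq\gamma_0$. By the choice of $\phi$, the nodes $\gamma_0$ and $\beta$ are siblings. Let them share $\xi'$, and use the windows
$$\gamma:\rho,\qquad\beta:\rho\oplus\xi',\qquad\gamma_0:\xi'\oplus\xi,\quad\dots,\quad\gamma_l:\xi'\oplus\xi,\qquad\beta:\xi'\oplus\xi,\qquad\phi:\xi.$$
Again the nodes $\gamma_1,\dots,\gamma_l,\beta$ copy along the channel. The last owner is now $\zeta=\phi$. Take $Q=\{1,2,r-1\}$ and $E_i=\{n_1=i,\ n_2=n_{r-1}=0\}$.

Condition (a) holds because $\gamma,\beta\notin\mathrm{sib}(\phi)$. Condition (b) holds because windows $3,\dots,r-2$ are owned by the $\gamma_j$, which are not $\mathcal H$-parents of $\beta$. On $E_i$ we have $\rho=\xi'=\xi=i$. Hence the first window is the only one before the last that can contain an event, and its owner is not in $N(\phi)$. This gives (B.1).

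Density follows from Proposition 3.4 by letting $\epsilon\to0$. For the distance bound, take $\epsilon=1/2$, so that $P(E_i)\ge1/8$. Let $P'\in\overline{\mathsf C}(\mathcal H)$ have distance $d$ from $P$. Under $P'$, the left side of (3.2) is at least $1/64-3d$ and the right side is at most $4d$. Thus $d\ge1/448$. ∎

**Proof of Lemma 5.2.** The sets $U(\cdot)$ refer to $\mathcal G$ unless indicated. Every node of $U(\beta)$ is the endpoint of a directed path from $O(\beta)$ that lies inside $U(\beta)$.

(a) Suppose that a channel $\gamma_0\to\dots\to\gamma_l\to\beta$ in $\mathcal G^+$ has no $\gamma_j$ in $\mathrm{pa}_{\mathcal G}(\beta)$. We show by induction that every $\gamma_j$ lies in $U(\beta)$. This is clear if $\gamma_j\in O(\beta)$.

Otherwise $j\ge1$, and there is a path in $\mathcal G$ from $O(\beta)$ to $\gamma_{j-1}$ inside $U(\beta)$. By (4.1) it starts in $O(\gamma_j)$. Since $\gamma_{j-1}\notin U(\gamma_j)$, the path meets $\mathrm{pa}_{\mathcal G}(\gamma_j)$. So $\gamma_j$ has a parent in $U(\beta)$, and as $\gamma_j\notin\mathrm{pa}_{\mathcal G}(\beta)$, it lies in $U(\beta)$. In particular $\gamma_l\in U(\beta)$, which contradicts $\gamma_l\in\mathrm{pa}^+(\beta)$.

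(b) On a channel into $\beta$ in $\mathcal G^+$, consider the first node that belongs to $\mathrm{pa}^+(\beta)$. Either it is opaque to $\beta$, or it has a parent in $\mathcal G^+$ outside $\mathrm{pa}^+(\beta)$. In both cases its edge to $\beta$ is not dashed.

(c) Let $\alpha\to\beta$ be an edge of $\mathcal G^-$ with $\alpha\ne\beta$. If $\alpha\in O(\beta)$, the edge is a channel, so it belongs to $\mathcal H$.

Otherwise there is a $\gamma\in\mathrm{pa}^+(\alpha)\cap U(\beta)$. Take a path from $O(\beta)$ to $\gamma$ inside $U(\beta)$ and extend it by $\gamma\to\alpha\to\beta$. This is a channel in $\mathcal G^+$, and $\alpha$ is its only node before $\beta$ that lies in $\mathrm{pa}^+(\beta)$. Since $\mathcal H\subseteq\mathcal G^+$ covers this channel, $\alpha\in\mathrm{pa}_{\mathcal H}(\beta)$.

(d) Let $\gamma_0\to\dots\to\gamma_l$ be a path in $\mathcal H$ that starts in $O(\beta)$ and avoids $\mathrm{pa}_{\mathcal H}(\beta)$. We claim that each $\gamma_j$ can be reached from $O(\beta)$ by a directed path in $\mathcal G$ inside $\{\gamma_0,\dots,\gamma_j\}$. This is trivial if $\gamma_j\in O(\beta)$. Otherwise, by (4.1), $\gamma_0\to\dots\to\gamma_j$ is a channel into $\gamma_j$ in $\mathcal H$. Since $\mathcal G$ covers $\mathcal H$, some earlier $\gamma_i$ is a $\mathcal G$-parent of $\gamma_j$, and the claim follows by induction.

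If some $\gamma_j$ were in $\mathrm{pa}_{\mathcal G}(\beta)$, the claim would give a channel into $\beta$ in $\mathcal G$ that $\mathcal H$ does not cover. So no $\gamma_j$ is, and $\gamma_l\in U_{\mathcal G}(\beta)$. This proves $U_{\mathcal H}(\beta)\subseteq U_{\mathcal G}(\beta)$. The reverse inclusion follows by symmetry. ∎

**Proof of Theorem 5.3.** Clearly (i) implies (ii).

Assume (ii). By Lemma 4.3 the graphs have the same faces and cover each other. Lemma 5.2(d) gives (iii).

Assume (iii). Then $\mathcal H\subseteq\mathcal G^+$, and $\mathcal H$ covers $\mathcal H^+=\mathcal G^+$ by Lemma 5.2(a). Lemma 5.2(c) gives (iv).

Assume (iv). By Lemma 5.2(b), $\mathcal H$ covers $\mathcal G^+$, and hence it covers $\mathcal G$. By Lemma 5.2(a), $\mathcal G$ covers $\mathcal G^+$, and hence it covers $\mathcal H$. Lemma 4.2 gives (i). ∎

**Proof of Theorem 5.4.** If $\mathcal G^+=\mathcal H^+$, the preceding proof shows that the graphs cover each other. Lemma 4.2 then gives equality of the closed models.

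Suppose that none of (C1)–(C3) holds in either direction. Then $N_{\mathcal G}=N_{\mathcal H}$, and the graphs have the same bidirected edges between nodes that are not twins. Twins are siblings in both graphs, so the faces agree. The graphs then cover each other, and $\mathcal G^+=\mathcal H^+$ by Lemma 5.2(d). Thus, if $\mathcal G^+\neq\mathcal H^+$, Lemma 4.4 applies in one direction and gives the stated distance.

The claim about arbitrary DMGs follows from (C1) and (C2). If $\mathcal G$ has no twins, any DMG with the same closed model has the same sets $N(\beta)$, so it has no twins either. The first part of the theorem and Theorem 5.3 then identify the class. ∎

**Proof of Proposition 5.6.** It suffices to show that $\mathcal G$ and $\mathcal G^+$ have Markov equivalent DMGs. Add the missing edges for one head $\beta$ at a time, and put $A=\mathrm{pa}^+(\beta)\setminus\mathrm{pa}_{\mathcal G}(\beta)$. By Theorem 5.3 these edges are dashed. So every $\alpha\in A$ satisfies $\mathrm{sib}(\alpha)\subseteq\mathrm{sib}(\beta)$, and all its parents lie in $A\cup\mathrm{pa}_{\mathcal G}(\beta)$.

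Adding edges cannot destroy a $\mu$-connecting walk. Conversely, take a $\mu$-connecting walk given $C$ in the enlarged graph. By [16, Proposition 3.3] we may assume that all its colliders are in $C$. If the walk uses a new edge, extend that edge to a maximal segment $\alpha_j\to\dots\to\alpha_1\to\beta$ of the walk with all $\alpha_i\in A$, traversed in either direction. There are three cases.

- If $\alpha_j$ is an endpoint, it is the first node, since the last edge must have a head at the last node. In this case, and also if the other edge at $\alpha_j$ has a tail there, replace the segment by $\alpha_j\leftrightarrow\beta$.
- If the other edge is $\gamma\leftrightarrow\alpha_j$, replace it and the segment by $\gamma\leftrightarrow\beta$.
- If the other edge is $\gamma\to\alpha_j$, then $\gamma\notin A$ by maximality. Replace it and the segment by the old edge $\gamma\to\beta$.

Each replacement preserves which of the remaining nodes are colliders, as well as the head at the last node. It also reduces the number of new edges. Repeating it gives a $\mu$-connecting walk in the smaller graph. ∎

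**Proof of Corollary 5.7.** The edges other than loops are independent and present with probability $1/2$. Fix $\alpha\neq\beta$.

Suppose that a third node $\gamma$ satisfies $\gamma\to\beta$ and $\gamma\leftrightarrow\beta$. By [16, Propositions 4.7 and 4.8], adding $\alpha\to\beta$ preserves the Markov equivalence class if $\alpha\to\gamma$, and adding $\alpha\leftrightarrow\beta$ preserves it if $\alpha\leftrightarrow\gamma$. For each of these two edges, a suitable $\gamma$ fails to exist with probability $(7/8)^{n-2}$. By a union bound, with probability tending to one all edges can be added, one at a time.

Next, $\mathrm{sib}(\alpha)\subseteq\mathrm{sib}(\beta)$ has probability at most $(3/4)^{n-2}$, and $N(\alpha)=N(\beta)$ has probability at most $(5/8)^{n-2}$. So with probability tending to one there are no twins, and every node is opaque to every other. Then $\mathcal G^-=\mathcal G=\mathcal G^+$, and Theorems 5.3 and 5.4 apply. ∎

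**Proof of Theorem 5.10.** (a) By Lemmas 4.3 and 4.4, the faithful distributions form a finite intersection of open dense sets.

(b) Consider Step 1. If the face, neighbour or sibling being tested is absent from $\mathcal G$, then $\mathcal G$ is a subgraph of the queried graph, which is therefore not refuted. If it is present, then (M1), (C1) or (C2) holds, and the queried graph is refuted. So Step 1 finds the faces.

For Step 2 we use two facts.

- *If $R$ reaches $\beta$, then $R$ contains a $\mathcal G$-parent of $\beta$.* Otherwise $\mathcal G\subseteq\mathcal H(R,\beta)$.
- *If $\mathcal G$ has a channel into $\beta$ with all $\gamma_i\in R$, then $R$ reaches $\beta$.* Indeed, $\mathcal H(R,\beta)$ does not cover $\mathcal G$, so (M2) holds for general systems. For counting processes, the incoming neighbours in $\mathcal H(R,\beta)$ are among those in $\mathcal G$, so (C1) or (C3) holds.

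These facts show that initially $W=O(\beta)\setminus\mathrm{pa}(\beta)$. We maintain the invariant that $W$ avoids $\mathrm{pa}(\beta)$ and that each of its nodes can be reached from $O(\beta)$ by a directed path inside $W$.

Let $\alpha\notin W\cup O(\beta)\cup\{\beta\}$. By (4.1) and the two facts, $W$ reaches $\alpha$ if and only if $\alpha$ has a parent in $W$. In that case, $W\cup\{\alpha\}$ reaches $\beta$ if and only if $\alpha\in\mathrm{pa}(\beta)$. The loop therefore adds exactly the children of $W$ outside $\mathrm{pa}(\beta)$. It preserves the invariant and stops at $W=U(\beta)$.

For each $\beta$ there are at most $n$ additions, each found with at most $2n$ queries. Step 1 uses $O(n^2)$ queries for a DMG and at most $nf$ in general.

(c) List all events that occur in the inequalities as $B_1,B_2,\dots$. From $m$ replicates, form an interval of radius $m^{-1/3}$ around the empirical frequency of each of $B_1,\dots,B_m$. Declare $\mathcal H$ refuted if one of its inequalities involves only these events and is violated for all values in the intervals.

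By Hoeffding's inequality, some interval misses its true probability with probability at most $2m\exp(-2m^{1/3})$. This is summable, so almost surely all intervals are correct for large $m$. Then a graph that $P$ does not refute is not declared refuted. A graph that $P$ refutes is eventually declared refuted, by continuity of the violated inequality. There are finitely many graphs, so eventually all queries are answered correctly, and (b) applies. ∎
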